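\documentclass[11pt]{article}
\usepackage[total={6in,8.5in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{CLA}{Claim}[section]
\newtheorem*{LEMA}{Lemma 3.1}
\newtheorem*{LEMB}{Lemma 3.2}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{The chromatic index of $P_5$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By Vizing's theorem, the edges of a simple graph with maximum degree $\Delta$ can be properly colored with $\Delta+1$ colors, and by Holyer's theorem it is NP-complete to decide whether $\Delta$ colors suffice. A graph is \emph{$H$-free} if it has no induced subgraph isomorphic to $H$. Galby, Lima, Paulusma and Ries showed in 2019 that the problem remains NP-complete for $H$-free graphs whenever $H$ is not a linear forest. They asked for its complexity in the remaining cases, noting that even small linear forests were unresolved. We answer their question for every $H$ with at most five vertices: the chromatic index of $H$-free graphs can be computed in polynomial time whenever such an $H$ is a linear forest. The main case is the five-vertex path $P_5$. More precisely, we prove that in these classes a graph with large $\Delta$ needs $\Delta+1$ colors if and only if it has a $\Delta$-overfull subgraph, with no assumption relating $\Delta$ to the order of the graph. The proof shows that every $\Delta$-critical subgraph has at most $4\Delta+4$ vertices, and then applies the recent theorem of Chen, Folz and Shan on the overfull conjecture.
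\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple. For a graph $G$, we write $V(G)$, $E(G)$ and $\Delta(G)$ for its vertex set, edge set and maximum degree. The path on $t$ vertices is $P_t$, the disjoint union of $G$ and $H$ is $G+H$, and $sH$ is the disjoint union of $s$ copies of $H$. A \emph{linear forest} is a disjoint union of paths. We call $G$ \emph{$H$-free} if no induced subgraph of $G$ is isomorphic to $H$.

The \emph{chromatic index} $\chi'(G)$ is the least number of matchings whose union is $E(G)$. Put $\Delta=\Delta(G)$. Vizing~\cite{V64} proved that $\chi'(G)\in\{\Delta,\Delta+1\}$, and $G$ is of \emph{Class 1} or \emph{Class 2} accordingly. The problem \textsc{Edge Coloring} asks, given $G$ and an integer $k$, whether $\chi'(G)\le k$. It is NP-complete for every fixed $k\ge3$, by results of Holyer~\cite{Hol} and of Leven and Galil~\cite{LG}. One obstruction to being of Class 1 can nevertheless be detected efficiently. A subgraph $J$ of $G$ is \emph{$\Delta$-overfull} if $|E(J)|>\Delta\lfloor |V(J)|/2\rfloor$, and the edges of such a subgraph cannot be covered by $\Delta$ matchings.

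For which graphs $H$ does forbidding $H$ make \textsc{Edge Coloring} tractable? Extending work of Cai and Ellis~\cite{CE}, Galby, Lima, Paulusma and Ries~\cite{GLPR} classified the problem on $H$-free graphs for each fixed $k\ge 3$: it is polynomial-time solvable if $H$ is a linear forest, and NP-complete otherwise. Their algorithm uses the fact that for fixed $k$ only finitely many connected graphs have to be considered, so it does not extend to the case where $k$ is part of the input. They asked for a classification in that case, and pointed out that it was unknown even for $H=P_4$ and $H=2P_2$. The special cases of cographs (the $P_4$-free graphs) and split graphs appear as open entries in Johnson's column~\cite{Joh} from 1985. Chen, Fu and Ko~\cite{CFK} determined the chromatic index of split graphs with odd maximum degree, and Hoffman and Rodger~\cite{HR} determined it for complete multipartite graphs. All of these graphs are $P_5$-free. Our first result describes the Class 2 graphs of large maximum degree among all $P_5$-free graphs, and does the same for every other linear forest with at most five vertices.

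\begin{THM}\label{thm:overfull}
There is an integer $\Delta_0$ with the following property. Let $H$ be a linear forest with at most five vertices, and let $G$ be an $H$-free graph with maximum degree $\Delta\ge\Delta_0$. Then $G$ is of Class 2 if and only if it has a $\Delta$-overfull subgraph. In that case, it has one with at most $4\Delta+4$ vertices.
\end{THM}

Some lower bound on $\Delta$ is needed, because the Petersen graph is $5P_1$-free, is of Class 2, and has no $3$-overfull subgraph. Small degrees cause no algorithmic difficulty, and we obtain the classification asked for in~\cite{GLPR} for all $H$ with at most five vertices.

\begin{THM}\label{thm:dichotomy}
Let $H$ be a graph with at most five vertices. If $H$ is a linear forest, then the chromatic index of $H$-free graphs can be computed in polynomial time. Otherwise, \textsc{Edge Coloring} is NP-complete on $H$-free graphs. In particular, \textsc{Edge Coloring} is polynomial-time solvable on $P_5$-free graphs.
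\end{THM}

The NP-completeness statement is taken from~\cite{GLPR}. We do not settle the question for linear forests with six or more vertices.

Theorem~\ref{thm:overfull} is related to the overfull conjecture of Chetwynd and Hilton~\cite{CH} from 1986, which predicts the same characterization for every $n$-vertex graph with $\Delta>n/3$. For large $n$, Chen, McDonald and Shan~\cite{CMS} proved it when $\Delta\ge(1+o(1))n/2$. Chen, Folz and Shan~\cite{CFS} then proved it for large $n$ whenever $\Delta\ge2\lfloor(n-1)/8\rfloor$. Their theorem is the closest earlier result, and our proof depends on it. It immediately covers the classes in which every connected graph has a dominating set of at most four vertices, such as the $P_4$-free and the $5P_1$-free graphs. The case $H=2P_2$ also follows quickly, using the edge bound of Chung, Gy\'arf\'as, Tuza and Trotter~\cite{CGTT} and the average degree theorem of Cao and Chen~\cite{CC}.

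These arguments do not cover $P_5$-free graphs, whose order can be quadratic in $\Delta$. For example, take a clique with $c$ vertices, and join each of its vertices to its own new clique with $\Delta-c+1$ vertices. The resulting graph is connected and $P_5$-free, has $c(\Delta-c+2)$ vertices, and has all its degrees between $\Delta-c+1$ and $\Delta$. Thus even a nearly regular connected $P_5$-free graph can be much larger than $\Delta$. We prove that a nearly regular connected $P_5$-free graph with at least $4\Delta$ vertices must contain three large parts attached in roughly this way. Vizing's Adjacency Lemma then shows that these parts cannot occur if the graph has a spanning critical subgraph.

Section 2 fixes notation and states the results that we quote. Section 3 derives Theorems~\ref{thm:overfull} and~\ref{thm:dichotomy} from two lemmas that bound the order of critical subgraphs, and Section 4 proves these lemmas.

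\section{Definitions and Preliminary Results}

Let $F$ be a graph. For $v\in V(F)$, we denote its degree by $d_F(v)$ and its neighborhood by $N(v)$, and we put $N[v]=N(v)\cup\{v\}$. For $X\subseteq V(F)$, let $N(X)$ be the set of vertices outside $X$ that have a neighbor in $X$. The set $X$ is \emph{dominating} if $X\cup N(X)=V(F)$. We identify a component with its vertex set.

Two disjoint sets $X$ and $Y$ are \emph{complete} to each other if all edges between them are present, and \emph{anticomplete} if none is present. We use the same words for single vertices. A vertex $t\notin X$ is \emph{mixed} on $X$ if it is neither complete nor anticomplete to $X$. If $t$ is mixed on $X$ and $F[X]$ is connected, then $X$ contains adjacent vertices $d,d'$ with $td\in E(F)$ and $td'\notin E(F)$. We call $(d,d')$ a \emph{witness} for $t$ in $X$.

\subsection{Critical graphs}

A graph $J$ is \emph{$\Delta$-critical} if $\Delta(J)=\Delta$, $\chi'(J)=\Delta+1$, and every proper subgraph of $J$ has chromatic index at most $\Delta$. Such a graph is connected. By Vizing's theorem, every Class 2 graph with maximum degree $\Delta$ has a $\Delta$-critical subgraph. We need one local and one global property of critical graphs.

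\begin{LEM}[Vizing's Adjacency Lemma~\cite{V65}]\label{lem:val}
Let $xy$ be an edge of a $\Delta$-critical graph $J$. Then, in $J$, at least $\Delta-d_J(y)+1$ neighbors of $x$ other than $y$ have degree $\Delta$.
\end{LEM}

\begin{THM}[Cao and Chen~{\cite[Theorem 3]{CC}}]\label{thm:average}
For every $0<\eps<1$ there is an integer $\Delta_\eps$ such that every $\Delta$-critical graph with $\Delta\ge\Delta_\eps$ has average degree at least $(1-\eps)\Delta$.
\end{THM}

For the rest of the paper, let
\[
\eps=10^{-4}\qquad\text{and}\qquad \Delta_1=\max\{100,\Delta_\eps\}.
\]

A critical subgraph of an $H$-free graph need not be $H$-free, so we work with the subgraph induced by its vertices. We call a graph $F$ a \emph{$\Delta$-host} if $\Delta(F)=\Delta\ge\Delta_1$ and $F$ has a spanning $\Delta$-critical subgraph. In particular, a $\Delta$-host is connected. For each $\Delta$-host we fix one such subgraph $J$, and we call a vertex $x$ \emph{heavy} if $d_J(x)\ge(1-4\eps)\Delta$. Unless $J$ is mentioned, adjacency and neighborhoods refer to $F$.

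\begin{LEM}\label{lem:heavy}
Let $F$ be an $n$-vertex $\Delta$-host, and let $X\subseteq V(F)$ with $|X|\ge n/4$. Then $X$ contains a heavy vertex, and
\[
\sum_{x\in X}d_F(x)\ge(1-4\eps)\Delta|X|.
\]
\end{LEM}

\begin{proof}
The numbers $\Delta-d_J(x)$ are nonnegative, and by Theorem~\ref{thm:average} their sum over $V(F)$ is at most $\eps\Delta n$. Their sum over $X$ is therefore at most $4\eps\Delta|X|$. Both statements follow, since $d_F(x)\ge d_J(x)$ for every $x$.
\end{proof}

\subsection{Overfull subgraphs and complexity}

\begin{THM}[Chen, Folz and Shan~{\cite[Theorem 1.1]{CFS}}]\label{thm:cfs}
There is an integer $n_0$ such that every graph with $n\ge n_0$ vertices and maximum degree $\Delta\ge2\lfloor(n-1)/8\rfloor$ is of Class 1 unless it has a $\Delta$-overfull subgraph.
\end{THM}

The degree condition holds whenever $n\le4\Delta+4$, because then
\[
\lfloor (n-1)/8\rfloor\le\lfloor\Delta/2+3/8\rfloor=\lfloor\Delta/2\rfloor.
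\]

The next lemma is a well-known consequence of the algorithm of Padberg and Rao~\cite{PR}. Given a graph with nonnegative edge capacities and a nonempty vertex set $T$ of even size, their algorithm finds in polynomial time a cut of minimum capacity among those with an odd number of vertices of $T$ on each side.

\begin{LEM}\label{lem:detect}
One can decide in polynomial time whether a graph $G$ with maximum degree $\Delta$ has a $\Delta$-overfull subgraph.
\end{LEM}

\begin{proof}
A $\Delta$-overfull subgraph has odd order, and it may be assumed to be induced. So one exists if and only if $\Delta|X|-2|E(G[X])|<\Delta$ for some set $X\subseteq V(G)$ of odd size. Give each edge of $G$ capacity $1$, add a vertex $z$, and join each $v\in V(G)$ to $z$ by an edge of capacity $\Delta-d_G(v)$. The cut around $X\subseteq V(G)$ now has capacity $\Delta|X|-2|E(G[X])|$. Apply the algorithm of Padberg and Rao, taking for $T$ whichever of $V(G)$ and $V(G)\cup\{z\}$ has even size.
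\end{proof}

\begin{THM}[Galby, Lima, Paulusma and Ries~\cite{GLPR}]\label{thm:hard}
Let $k\ge3$ be an integer, and let $H$ be a graph that is not a linear forest. Then it is NP-complete to decide whether an $H$-free graph has chromatic index at most $k$.
\end{THM}

\section{Proof of Theorems~\ref{thm:overfull} and~\ref{thm:dichotomy}}

Both theorems rest on the following two lemmas, which are proved in Section 4.

\begin{LEM}\label{lem:P5}
Every $P_5$-free $\Delta$-host has fewer than $4\Delta$ vertices.
\end{LEM}

\begin{LEM}\label{lem:P3P2}
Every $(P_3+P_2)$-free $\Delta$-host that contains an induced $2P_2$ has fewer than $4\Delta$ vertices.
\end{LEM}

Every other linear forest with five vertices has an isolated vertex, and forbidding it leads to a small dominating set.

\begin{COR}\label{cor:order}
If $H$ is a linear forest with at most five vertices, then every $H$-free $\Delta$-host has at most $4\Delta+4$ vertices.
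\end{COR}

\begin{proof}
An $H$-free graph is also $(H+P_1)$-free, so we may assume that $H$ has exactly five vertices. Let $F$ be an $H$-free $\Delta$-host. By Lemma~\ref{lem:P5}, we may assume that $F$ contains an induced $P_5$. Then $H\ne P_5$, and $F$ contains induced copies of $P_2$, $P_3$, $P_4$ and $2P_2$. If $H=P_3+P_2$, then Lemma~\ref{lem:P3P2} applies.

In all remaining cases, $H=H_0+sP_1$ with $s\ge1$, where $H_0$ either has no vertices or is one of $P_2$, $P_3$, $P_4$ and $2P_2$. Let $X\subseteq V(F)$ induce a copy of $H_0$, and let $I$ be a maximal independent set of $F-(X\cup N(X))$. As $F$ is $H$-free, $|I|\le s-1$. Hence $X\cup I$ is a dominating set with at most four vertices, and $|V(F)|\le4(\Delta+1)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:overfull}]
Let $\Delta_0=\max\{\Delta_1,n_0\}$, where $n_0$ is given by Theorem~\ref{thm:cfs}. If $G$ has a $\Delta$-overfull subgraph, then it is of Class 2.

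Conversely, suppose that $G$ is of Class 2, and let $J$ be a $\Delta$-critical subgraph of $G$. The induced subgraph $G[V(J)]$ is an $H$-free $\Delta$-host. By Corollary~\ref{cor:order},
\[
n_0\le\Delta+1\le|V(J)|\le4\Delta+4.
\]
Theorem~\ref{thm:cfs} thus applies to $J$. Since $J$ is of Class 2, it has a $\Delta$-overfull subgraph, and this is a subgraph of $G$ with at most $4\Delta+4$ vertices.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:dichotomy}]
If $H$ is not a linear forest, then we apply Theorem~\ref{thm:hard}. So let $H$ be a linear forest, and let $G$ be $H$-free. The chromatic index of a graph is the largest chromatic index of its components, so we may assume that $G$ is connected. Put $\Delta=\Delta(G)$.

\medskip
\noindent\textbf{Case 1: $\Delta<\Delta_0$.}
The graph $H$ is an induced subgraph of $P_9$. Hence $G$ is $P_9$-free and has diameter at most $7$. It follows that $|V(G)|\le\sum_{i=0}^{7}\Delta_0^i$, which is an absolute constant, and we find $\chi'(G)$ by exhaustive search.

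\medskip
\noindent\textbf{Case 2: $\Delta\ge\Delta_0$.}
We test for a $\Delta$-overfull subgraph using Lemma~\ref{lem:detect}. By Theorem~\ref{thm:overfull}, $\chi'(G)=\Delta+1$ if there is one, and $\chi'(G)=\Delta$ otherwise.
\end{proof}

\section{Proof of Lemmas~\ref{lem:P5} and~\ref{lem:P3P2}}

Both proofs study what is left after the neighborhood of an edge is deleted. This is a familiar device for $2P_2$-free graphs, see for instance~\cite{CGTT}. For $P_5$-free graphs the choice of the edge matters. We call an edge $uv$ of $F$ \emph{widest} if $|N[u]\cup N[v]|$ is maximum over all edges of $F$. Parts (a) and (b) of the next lemma are routine observations that hold for every edge, while (c) and (d) use this extremal choice.

\begin{LEM}\label{lem:widest}
Let $F$ be a connected $P_5$-free graph with maximum degree $\Delta$, and let $uv$ be a widest edge of $F$. Put $S=N[u]\cup N[v]$ and $W=V(F)\setminus S$. For $t\in S$, put $w(t)=|N(t)\cap W|$. Then the following hold.
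\begin{enumerate}[(a)]
\item Let $t,t'\in S$, and let $d,d'$ lie in different components of $F[W]$. If $td,t'd'\in E(F)$ and $td',t'd\notin E(F)$, then $tt'\in E(F)$.
\item A vertex that is mixed on a component of $F[W]$ is adjacent to both $u$ and $v$, and is mixed on no other component of $F[W]$.
\item Every component of $F[W]$ is complete to some vertex of $S$.
\item If $t\in S$ is mixed on a component of $F[W]$, then $w(t)\le\Delta/2$ and $|S|\le2\Delta-w(t)$.
\end{enumerate}
\end{LEM}

\begin{proof}
Note that $u$ and $v$ have no neighbors in $W$.

For (a), suppose that $tt'\notin E(F)$. A shortest path from $t$ to $t'$ in $F[\{t,t',u,v\}]$ has three or four vertices. Adding $d$ and $d'$ at its ends gives an induced path with at least five vertices, a contradiction.

For (b), let $t$ be mixed on a component, with witness $(d,d')$. If $t$ were adjacent to only one of $u$ and $v$, say to $u$, then $vutdd'$ would be an induced $P_5$. If $t$ had a witness $(e,e')$ in a second component, then $e'etdd'$ would be an induced $P_5$.

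For (c) and (d), put
\[
K=N(u)\cap N(v),\qquad Y_u=N(u)\setminus N[v],\qquad Y_v=N(v)\setminus N[u].
\]
These three sets and $\{u,v\}$ partition $S$. Let $t$ be mixed on a component $D$, with witness $(d,d')$. By (b), $t\in K$. We first observe that
\begin{equation}\label{eq:complete}
\text{every vertex of $(Y_u\cup Y_v)\setminus N(t)$ is complete to $D$.}
\end{equation}
Indeed, let $y\in Y_v\setminus N(t)$. The path $yvtdd'$ is not induced, so $y$ is adjacent to $d$ or $d'$. As $y\notin K$, part (b) shows that $y$ is complete to $D$. The argument for $Y_u$ is symmetric.

We now compare $uv$ with two other edges. The set $N[u]\cup N[t]$ contains $N(t)\cap W$ and all vertices of $S$ except those in $Y_v\setminus N(t)$. Since $uv$ is widest,
\begin{equation}\label{eq:Y}
1\le w(t)\le|Y_v\setminus N(t)|.
\end{equation}
By~\eqref{eq:complete}, the set $N[t]\cup N[d]$ contains both $S\setminus K$ and $N(t)\cap W$. Hence
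\begin{equation}\label{eq:K}
w(t)\le|K|.
\end{equation}
From~\eqref{eq:Y} and~\eqref{eq:K} we get $2w(t)\le|Y_v|+|K|\le\Delta$, and also
\[
|S|=d_F(u)+d_F(v)-|K|\le2\Delta-w(t).
\]
This proves (d).

Finally, let $D$ be any component of $F[W]$. Since $F$ is connected, some $t\in S$ has a neighbor in $D$. If $t$ is not complete to $D$, then it is mixed on $D$, and~\eqref{eq:complete} and~\eqref{eq:Y} give a vertex of $Y_v$ that is complete to $D$. This proves (c).
\end{proof}

\begin{LEMA}
Every $P_5$-free $\Delta$-host has fewer than $4\Delta$ vertices.
\end{LEMA}

\begin{proof}
Suppose that $F$ is a $P_5$-free $\Delta$-host with $n\ge4\Delta$ vertices, and let $J$ be its fixed spanning $\Delta$-critical subgraph. Choose a widest edge $uv$, and use the notation of Lemma~\ref{lem:widest}. Since $|S|\le2\Delta$, we have
\begin{equation}\label{eq:sizes}
|W|\ge n-2\Delta\ge n/2,\qquad\text{and}\qquad |W\setminus N(s)|\ge n-3\Delta\ge n/4\quad\text{for every }s\in S.
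\end{equation}
Choose $t\in S$ with $w(t)$ maximum, and write $w=w(t)$. By Lemma~\ref{lem:widest}(c), every component of $F[W]$ has at most $w$ vertices.

\begin{CLA}\label{cla:notmixed}
The vertex $t$ is not mixed on any component of $F[W]$.
\end{CLA}

\begin{proof}
Otherwise, Lemma~\ref{lem:widest}(d) gives $w\le\Delta/2$ and $|S|\le2\Delta-w$, and so $|W|\ge2\Delta+w$. Each vertex of $W$ has fewer than $w$ neighbors in $W$, and there are at most $w|S|$ edges between $S$ and $W$. Therefore
\[
\frac1{|W|}\sum_{x\in W}d_F(x)\le w+w\cdot\frac{2\Delta-w}{2\Delta+w}=\frac{4\Delta w}{2\Delta+w}\le\frac{4\Delta}5.
\]
This contradicts Lemma~\ref{lem:heavy}.
\end{proof}

Put $W'=W\setminus N(t)$. By Claim~\ref{cla:notmixed}, $W'$ is a union of components of $F[W]$, so $N(W')\subseteq S\setminus\{t\}$.

\begin{CLA}\label{cla:small}
We have $|N(W')|\le0.02\Delta$.
\end{CLA}

\begin{proof}
Let $t'\in N(W')$, with a neighbor $d'\in W'$. Suppose that $tt'\notin E(F)$. Every $d\in N(t)\cap W$ lies in a different component of $F[W]$ from $d'$, so $t'd\in E(F)$ by Lemma~\ref{lem:widest}(a). Then $w(t')\ge w+1$, contrary to the choice of $t$. Thus $N(W')\subseteq N(t)\cap S$, and
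\[
|N(W')|\le\Delta-w.
\]

It follows that at most $(\Delta-w)w$ edges leave $W'$. Each vertex of $W'$ has fewer than $w$ neighbors in $W'$, and $|W'|\ge2\Delta-w$. Put $\rho=w/\Delta$, so that $0<\rho\le1$. By~\eqref{eq:sizes}, Lemma~\ref{lem:heavy} applies to $W'$ and gives
\[
1-4\eps\le\rho+\frac{\rho(1-\rho)}{2-\rho}=1-\frac{2(1-\rho)^2}{2-\rho}\le1-(1-\rho)^2.
\]
Hence $1-\rho\le2\sqrt{\eps}=0.02$, that is, $\Delta-w\le0.02\Delta$.
\end{proof}

\begin{CLA}\label{cla:two}
There are distinct components $D_1,D_2$ of $F[W]$, each containing a heavy vertex, such that the following hold for $T_i=N(D_i)$.
\begin{enumerate}[(i)]
\item $|D_i|>0.94\Delta$ and $0<|T_i|<0.05\Delta$ for $i=1,2$.
\item The sets $T_1$ and $T_2$ are disjoint and complete to each other.
\item $T_i$ is complete to $D_i$ for $i=1,2$.
\end{enumerate}
\end{CLA}

\begin{proof}
By~\eqref{eq:sizes} and Lemma~\ref{lem:heavy}, some component $D_1\subseteq W'$ contains a heavy vertex. All neighbors of this vertex lie in $D_1\cup T_1$, and $|T_1|\le0.02\Delta$ by Claim~\ref{cla:small}. Hence $|D_1|>0.97\Delta$.

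By Lemma~\ref{lem:widest}(c), some $t_1\in T_1$ is complete to $D_1$. As $w(t_1)>\Delta/2$, Lemma~\ref{lem:widest}(d) shows that $t_1$ is mixed on no component of $F[W]$. So $W\setminus N(t_1)$ is a union of components. By~\eqref{eq:sizes} and Lemma~\ref{lem:heavy}, one of them, say $D_2$, contains a heavy vertex. Since $t_1\in T_1\setminus T_2$, Lemma~\ref{lem:widest}(a) shows that every vertex of $T_2\setminus T_1$ is adjacent to $t_1$. Thus
\[
|T_2|\le|T_1|+|N(t_1)\setminus D_1|<0.02\Delta+0.03\Delta=0.05\Delta,
\]
and consequently $|D_2|>0.94\Delta$. Both $T_1$ and $T_2$ are nonempty because $F$ is connected. This proves (i).

Suppose that $s\in T_1\cap T_2$. By Lemma~\ref{lem:widest}(b), $s$ is complete to one of $D_1$ and $D_2$. Then $w(s)>\Delta/2$, so by Lemma~\ref{lem:widest}(d), $s$ is complete to both. This is impossible, as $|D_1|+|D_2|>\Delta$. So $T_1$ and $T_2$ are disjoint, and Lemma~\ref{lem:widest}(a) now gives (ii).

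Suppose that $s\in T_1$ is mixed on $D_1$, with witness $(d,d')$. Take $s'\in T_2$ and a neighbor $d''\in D_2$ of $s'$. By (ii), $d'dss'd''$ is an induced $P_5$, a contradiction. The argument for $T_2$ is symmetric, and (iii) follows.
\end{proof}

Fix $t_1\in T_1$, $t_2\in T_2$, $d_1\in D_1$ and $d_2\in D_2$. We now delete the neighborhood of the edge $t_1t_2$. Put
\[
R=V(F)\setminus(N[t_1]\cup N[t_2]).
\]
Since $|R|\ge n-2\Delta\ge n/2$, some component $D_3$ of $F[R]$ contains a heavy vertex. Let $T_3=N(D_3)$, which is nonempty.

By Claim~\ref{cla:two}, the set $R$ is disjoint from $D_1\cup T_1\cup D_2\cup T_2$. Hence $D_3$ is anticomplete to $D_1\cup D_2$, and
\begin{equation}\label{eq:T3}
T_3\subseteq(N(t_1)\setminus D_1)\cup(N(t_2)\setminus D_2).
\end{equation}
It follows that $|T_3|<0.12\Delta$, and so $|D_3|>0.87\Delta$.

\begin{CLA}\label{cla:three}
The set $T_3$ is disjoint from $T_1\cup T_2$ and is complete to $T_1\cup T_2\cup D_3$.
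\end{CLA}

\begin{proof}
Suppose that $s\in T_1\cap T_3$. Since $s$ is complete to $D_1$ and $|D_1|+|D_3|>\Delta$, it is mixed on $D_3$. If $(d,d')$ is a witness for $s$ in $D_3$, then $d'dst_2d_2$ is an induced $P_5$, a contradiction. By symmetry, $T_2\cap T_3=\emptyset$ as well. Thus $T_i$ is anticomplete to $D_j$ for all distinct $i,j\in\{1,2,3\}$.

Let $s\in T_3$, with a neighbor $d_3\in D_3$. By~\eqref{eq:T3} and symmetry, we may assume that $st_1\in E(F)$. For every $s'\in T_2$, the only possible chord of the path $d_3st_1s'd_2$ is $ss'$. Hence $s$ is complete to $T_2$. In particular $st_2\in E(F)$, and the same argument with the indices exchanged shows that $s$ is complete to $T_1$. Finally, if $s$ were mixed on $D_3$, with witness $(d,d')$, then $d'dst_1d_1$ would be an induced $P_5$.
\end{proof}

We have found six pairwise disjoint sets $D_1,D_2,D_3,T_1,T_2,T_3$ such that each $T_i=N(D_i)$ is complete to $D_i$ and to the other two sets $T_j$. Choose $i\in\{1,2,3\}$ with $|T_i|$ minimum. Counting the neighbors of a vertex of $T_i$ gives
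\[
|D_i|+2|T_i|\le\Delta.
\]
Consequently, every $y\in D_i$ satisfies
\begin{equation}\label{eq:deficient}
d_J(y)\le d_F(y)\le|D_i|-1+|T_i|\le\Delta-|T_i|-1.
\end{equation}
Let $x\in D_i$ be heavy. As $d_J(x)>0.12\Delta>|T_i|$, there is an edge $xy\in E(J)$ with $y\in D_i$. By Lemma~\ref{lem:val} and~\eqref{eq:deficient}, at least $|T_i|+2$ neighbors of $x$ have degree $\Delta$ in $J$. By~\eqref{eq:deficient}, none of them lies in $D_i$. So all of them lie in $T_i$, which is impossible.
\end{proof}

\begin{LEMB}
Every $(P_3+P_2)$-free $\Delta$-host that contains an induced $2P_2$ has fewer than $4\Delta$ vertices.
\end{LEMB}

\begin{proof}
Suppose that $F$ is such a $\Delta$-host with $n\ge4\Delta$ vertices. Let $uv$ be one edge of an induced $2P_2$, and put $S=N[u]\cup N[v]$ and $W=V(F)\setminus S$. The graph $F[W]$ has no induced $P_3$, so its components are cliques. One of them, say $Q_0$, contains the other edge of the $2P_2$, and $2\le|Q_0|\le\Delta+1$.

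Put $X=W\setminus Q_0$ and $M=N(X)\subseteq S$. We have $|X|\ge n-3\Delta-1>0$. Since $F$ is connected, $M$ is nonempty.

\begin{CLA}\label{cla:one}
Every $y\in M$ has at most one non-neighbor in each component of $F[W]$.
\end{CLA}

\begin{proof}
By symmetry, assume that $yu\in E(F)$. Let $x\in X$ be a neighbor of $y$, and let $Q$ be the component containing $x$. Then $xyu$ is an induced $P_3$. Two non-neighbors of $y$ in a component other than $Q$ would form an edge anticomplete to this path. So the claim holds for all components other than $Q$. In particular, $y$ has a neighbor in $Q_0$. Repeating the argument with this neighbor in place of $x$ proves the claim for $Q$.
\end{proof}

Choose $y\in M$ so that $w=|N(y)\cap W|$ is maximum, and put $Z=X\setminus N(y)$. Since $y$ is adjacent to $u$ or $v$, we have $w\le\Delta-1$. By Claim~\ref{cla:one}, $Z$ has at most one vertex in each component of $F[W]$, and
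\[
|Z|\ge|W|-w-1\ge n-3\Delta\ge n/4\ge\Delta.
\]

\begin{CLA}\label{cla:twoneighbors}
Every $y'\in M\setminus N[y]$ has at most two neighbors in $Z$.
\end{CLA}

\begin{proof}
Suppose that $y'$ has at least three neighbors in $Z$, and let $z$ be one of them. By the choice of $y$, the set $A=(N(y)\cap W)\setminus N(y')$ then has at least three vertices. By Claim~\ref{cla:one} applied to $y'$, they lie in different components of $F[W]$. So there are distinct $a_1,a_2\in A$ outside the component of $z$. The path $a_1ya_2$ and the edge $y'z$ form an induced $P_3+P_2$, a contradiction.
\end{proof}

We now count the edges incident with the independent set $Z$. A neighbor of $Z$ in $W$ belongs to $N(y)\cap W$ and has only one neighbor in $Z$, so at most $w\le\Delta$ of these edges lie within $W$. All the others have their second end in $M\setminus\{y\}$. At most $\Delta-w$ vertices of $M$ are adjacent to $y$, and each of them has at most $w$ neighbors in $Z$. At most $2\Delta$ vertices lie in $M\setminus N[y]$, and Claim~\ref{cla:twoneighbors} applies to each of them. Since $\Delta\ge100$, we obtain
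\[
\sum_{z\in Z}d_F(z)\le\Delta+(\Delta-w)w+4\Delta\le\frac{\Delta^2}4+5\Delta\le0.3\Delta^2.
\]
On the other hand, Lemma~\ref{lem:heavy} shows that this sum is at least $(1-4\eps)\Delta|Z|\ge(1-4\eps)\Delta^2$. This contradiction proves the lemma.
\end{proof}

\end{document}
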